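# On the Undecidability of Causal Consistency: Three Sites and One Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouajjani, Enea, Guerraoui and Hamza proved that no algorithm can check whether all executions of a finite-state implementation of the read/write memory are causally consistent. Their reduction from the Post Correspondence Problem uses thirteen sites and nine variables. We give a short, self-contained reduction with three sites, one variable, and the same number of data values, namely four. Two of the sites only write, so consistency becomes a question about subwords. A single argument covers causal consistency, causal memory, causal convergence, and every other criterion between causal and sequential consistency.

## 1. Introduction

Causal consistency lets the sites of a replicated memory disagree on the order of independent operations, provided that they respect the order of causally related ones. It has three standard variants: causal consistency proper (CC), causal memory (CM), and causal convergence (CCv). The verification problem asks whether every execution of a given implementation satisfies one of these criteria.

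The main undecidability theorem of Bouajjani et al. [2, Theorem 2] states that this problem is undecidable for all three variants. It holds when the implementation is a regular language and the specification is the read/write memory, with fixed numbers of sites, variables and values.

Their proof encodes two words in a history that is inconsistent exactly when the words are equal. Two sites hold the words and are kept in lock step by reading from each other. Eleven more sites provide spare writes, deal with words of different lengths, and restrict the use of the spare writes. One must then count the available writes, exclude misaligned reads, and exhibit a causal order in each of several cases.

We show that no synchronization between the two words is needed. Our proof has three ingredients:

- An encoding of letters by short blocks, under which a word fails to embed into itself by exactly one symbol, while any mismatch saves that symbol (Section 4.2).
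- A dummy word whose length compensates for any difference in length between the two words (Section 4.2).
- A history in which a reader must obtain a whole word from just one of two writers (Section 4.3).

Causal orders are examined in one short lemma. All the consistent executions in the reduction are sequentially consistent, so the three variants need no separate treatment. The only external result we use is the undecidability of the Post Correspondence Problem.

## 2. Notations

The length of a word $u$ is $|u|$, and its $j$-th letter is $u[j]$. We write $u \sqsubseteq v$, and call $u$ a *subword* of $v$, when $u$ can be obtained by deleting letters from $v$. An *embedding* is an increasing choice of positions of $v$ that spells $u$. If $u\sqsubseteq v$ and $u'\sqsubseteq v'$, then $uu'\sqsubseteq vv'$.

Given words $u_1,\dots,u_n$ and a sequence of indices $\sigma=i_1\cdots i_k$, we write $u_\sigma=u_{i_1}\cdots u_{i_k}$.

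**Definition 1.** An instance of the *Post Correspondence Problem* (PCP) is a list $(u_1,v_1),\dots,(u_n,v_n)$ of pairs of nonempty words over $\{a,b\}$. A *solution* is a nonempty sequence of indices $\sigma$ with $u_\sigma=v_\sigma$.

It is undecidable whether a given instance has a solution [7].

## 3. Causal Consistency

We use the model of [2], specialized to one variable, whose name we omit.

### 3.1 Executions and Implementations

An *operation* belongs to a site. It is either a write $\mathtt{wr}(d)$ of a value $d$, or a read $\mathtt{rd}\triangleright d$ returning $d$. An *execution* is a finite sequence of operations, and an *implementation* is a prefix-closed set of executions.

The *history* of an execution retains its operations and their *program order* $\mathsf{PO}$. Here $o<_{\mathsf{PO}}o'$ means that $o$ and $o'$ belong to the same site and $o$ comes first. An execution satisfies a criterion when its history does.

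The specification $S_{\mathsf{RW}}$ consists of the sequences in which each read returns the value of the latest preceding write, or $0$ if there is none.

### 3.2 Consistency Criteria

A *causal order* on a history is a strict partial order $co$ containing $\mathsf{PO}$. An *explanation* of an operation $o$ is an enumeration of $\{o' \mid o'\le_{co}o\}$ that respects $co$ and belongs to $S_{\mathsf{RW}}$, possibly after changing the return values of reads other than $o$.

**Definition 2.** A history is:

- **CC** if, for some causal order, every operation has an explanation;
- **CM** if, for some causal order, every operation $o$ has an explanation that changes no return value on the site of $o$;
- **CCv** if, for some causal order and some total order $arb$ containing it, every operation has an explanation that respects $arb$;
- **SC** (sequentially consistent) if some enumeration of all its operations respects $\mathsf{PO}$ and belongs to $S_{\mathsf{RW}}$. Such an enumeration is called a *serialization*.

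By definition, CM and CCv each imply CC. Moreover, SC implies both CM and CCv: take the order of a serialization as $co$ and as $arb$, and explain each operation by the prefix that ends with it.

## 4. Undecidability for the Read/Write Memory

**Theorem 1.** *Let $X$ be any criterion that is implied by SC and implies CC, for instance CC, CM or CCv. It is undecidable whether all executions of an implementation, given by a finite automaton, satisfy $X$ with respect to $S_{\mathsf{RW}}$. This holds for three sites, one variable, and the values $\{0,1,2,3\}$.*

### 4.1 Reduction Overview

With each sequence $\sigma$ of PCP indices we associate three words $\alpha,\beta,\gamma$ over $\{1,2\}$. They are chosen so that $\sigma$ is a solution exactly when $\gamma$ is a subword of neither $\alpha$ nor $\beta$.

A site $p$ writes $\alpha$, a site $q$ writes $\beta$, and a site $s$ reads $\gamma$. As long as $s$ may read from both writers, the execution is consistent. One last read then forces $s$ to have obtained all of $\gamma$ from a single writer. This produces a violation exactly when $\sigma$ is a solution.

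### 4.2 From Equality to Subwords

Let $\diamond$ be a dummy letter. Two words over $\{a,b,\diamond\}$ *clash* if, at some position, one has $a$ and the other has $b$. Consider the following blocks.

| letter $y$ | $R(y)$ | $B(y)$ |
|:-:|:-:|:-:|
| $a$ | $121$ | $21112$ |
| $b$ | $111$ | $121$ |
| $\diamond$ | | $2112$ |

For all $c\in\{a,b\}$ and $y\in\{a,b,\diamond\}$, they have two properties.

- **(B1)** $R(c)\sqsubseteq B(y)\,1$ and $R(c)\sqsubseteq 1\,B(y)$. Indeed, each $B(y)$ has the subwords $11$, $12$ and $21$.
- **(B2)** $R(c)\sqsubseteq B(y)$ if and only if $c$ and $y$ clash. Indeed, only $B(b)$ has the subword $121$, and only $B(a)$ has the subword $111$.

Put $W(y)=B(y)\,1$, and extend $R$ and $W$ to words by concatenation. The reader will use $R$, and the writers will use $W$.

**Example 1.** We have $W(ab)=211121\cdot1211$. The word $R(ab)\,1=121\cdot111\cdot1$ does not embed into it: matching $121$ uses up the first block, and only three $1$s remain. The word $R(bb)\,1=111\cdot111\cdot1$ does embed, because the clash at the first position saves a $1$.

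**Lemma 1.** *Let $u\in\{a,b,\diamond\}^*$ and $v\in\{a,b\}^*$ with $|u|\ge|v|$. Then:*

1. *$R(v)\sqsubseteq W(u)$;*
2. *$R(v)\,1\sqsubseteq W(u)$ if and only if $|u|>|v|$ or $u$ and $v$ clash.*

*Proof.* Let $m=|v|$, $R_j=R(v[j])$ and $B_j=B(u[j])$. By (B1),
$$R_1\cdots R_m\sqsubseteq (B_11)\cdots(B_m1).$$
This proves the first claim. If $|u|>m$, the last $1$ of $W(u)$ is still unused, which proves the second claim in that case. Assume now that $|u|=m$.

Suppose that $u$ and $v$ clash at position $j$. Regroup $W(u)$ as
$$(B_11)\cdots(B_{j-1}1)\,(B_j)\,(1B_{j+1})\cdots(1B_m)\;1 .$$
By (B1) and (B2), the $m$ bracketed factors contain $R_1,\dots,R_m$ respectively. Hence $R(v)\,1\sqsubseteq W(u)$.

Suppose that there is no clash, and consider any embedding of $R(v)$ into $W(u)$. We show by induction on $j$ that the image of $R_j$ ends no earlier than the $1$ following $B_j$. This image starts no earlier than the first position of $B_j$, trivially for $j=1$ and by the induction hypothesis otherwise. By (B2) it does not fit inside $B_j$, which proves the step. For $j=m$, the embedding therefore uses the last position of $W(u)$. Hence $R(v)\,1\not\sqsubseteq W(u)$. ∎

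Lemma 1 detects that $u\ne v$ provided that $u$ is not shorter than $v$. For the remaining case we add a dummy word, which is longer than $v$ exactly when $u$ is shorter.

Fix a PCP instance and let $K=\max_i|u_i|$. Replace each letter in the instance by $K$ copies of itself. This does not change the solutions, and we keep the names $u_i,v_i$ for the new words. All their lengths are multiples of $K$, with $|v_i|\ge K$ and $|u_i|\le K^2$. So $|v_i|+(|v_i|-|u_i|)/K$ is a nonnegative integer. Let $t_i$ consist of that many letters $\diamond$. For every sequence of indices $\sigma$, summing gives
$$|t_\sigma|-|v_\sigma|=\frac{|v_\sigma|-|u_\sigma|}{K}. \tag{1}$$
Thus either $u_\sigma,v_\sigma,t_\sigma$ all have the same length, or one of $u_\sigma,t_\sigma$ is longer than $v_\sigma$.

**Lemma 2.** *We have $u_\sigma\neq v_\sigma$ if and only if $R(v_\sigma)\,1$ is a subword of $W(u_\sigma)$ or of $W(t_\sigma)$.*

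*Proof.* If $|u_\sigma|\ne|v_\sigma|$, then one of $u_\sigma,t_\sigma$ is longer than $v_\sigma$, and both sides of the equivalence hold by Lemma 1. Otherwise the three words have the same length. The word $t_\sigma$ never clashes with $v_\sigma$, while $u_\sigma$ clashes with $v_\sigma$ exactly when they differ. Lemma 1 again gives the equivalence. ∎

### 4.3 Construction of one History

For a word $\delta=d_1\cdots d_m$ over $\{1,2,3\}$, let $\mathsf{put}_p(\delta)$ and $\mathsf{put}_q(\delta)$ denote the sequence $\mathtt{wr}(d_1)\cdots\mathtt{wr}(d_m)$ on site $p$ and on site $q$, respectively. On site $s$, define
$$\mathsf{get}(\delta)=\mathtt{wr}(0)\cdot(\mathtt{rd}\triangleright d_1)\ \cdots\ \mathtt{wr}(0)\cdot(\mathtt{rd}\triangleright d_m).$$
For $\alpha,\beta,\gamma\in\{1,2\}^*$, let $H(\alpha,\beta,\gamma)$ be the history whose three sites perform
$$\mathsf{put}_p(3\alpha),\qquad \mathsf{put}_q(3\beta),\qquad \mathsf{get}(\gamma3).$$
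Intuitively, the final read of $3$ needs a writer from which $s$ has read nothing so far.

**Lemma 3.** *If $H(\alpha,\beta,\gamma)$ is CC, then $\gamma\sqsubseteq\alpha$ or $\gamma\sqsubseteq\beta$.*

*Proof.* Let $\gamma3=d_1\cdots d_m$, and name the operations of $s$, in order, $z_1,r_1,\dots,z_m,r_m$. Fix a causal order $co$ and an explanation of each read $r_k$. Let $w_k$ be the last write in the explanation of $r_k$. Then $w_k<_{co}r_k$ and $w_k$ writes $d_k\ne0$, so $w_k$ belongs to $p$ or $q$. The write $z_k$ also occurs in this explanation, necessarily before $w_k$, so $w_k\not<_{co}z_k$. It follows that
$$w_k\not\le_{\mathsf{PO}}w_j\qquad\text{for all } j<k, \tag{2}$$
since otherwise $w_k\le_{\mathsf{PO}}w_j<_{co}r_j<_{\mathsf{PO}}z_k$.

The operation $w_m$ writes $3$, so it is the first operation of its site. By (2), the writes $w_1,\dots,w_{m-1}$ all belong to the other writer. By (2) again, they are distinct and occur there in this order. Their values spell $\gamma$, which contains no $3$. Hence $\gamma\sqsubseteq\alpha$ or $\gamma\sqsubseteq\beta$. ∎

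In the other direction, an embedding yields a serialization. We state this in a form that also applies to unfinished executions.

**Lemma 4.** *Consider a history in which $p$ and $q$ only write, and $s$ performs $\mathsf{get}(\delta)$, possibly followed by one $\mathtt{wr}(0)$. If $\delta$ is a subword of the sequence of values of some interleaving of $p$ and $q$, then the history is SC.*

*Proof.* Take this interleaving and an embedding of $\delta$. Insert the $j$-th write of $s$ immediately before the write matched with $\delta[j]$, and the $j$-th read of $s$ immediately after it. Put the extra $\mathtt{wr}(0)$, if any, at the end. The result respects $\mathsf{PO}$, and each read directly follows a write of the value it returns. ∎

### 4.4 Construction of the Implementation

*Proof of Theorem 1.* Given a PCP instance, compute $u_i,v_i,t_i$ as in Section 4.2, and define
$$
\begin{aligned}
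\mathit{Start}&=\mathsf{put}_p(3)\cdot\mathsf{put}_q(3),\\
\mathit{Round}_i&=\mathsf{put}_p(W(u_i))\cdot\mathsf{put}_q(W(t_i))\cdot\mathsf{get}(R(v_i)),\\
\mathit{End}&=\mathsf{get}(1)\cdot\mathsf{get}(3).
\end{aligned}
$$
Let $\mathcal I$ be the set of prefixes of the words in
$$\mathit{Start}\cdot(\mathit{Round}_1+\dots+\mathit{Round}_n)^+\cdot\mathit{End}.$$
It is prefix-closed, and a finite automaton for it is computable. The word $e_\sigma$ whose rounds follow the nonempty sequence $\sigma$ has the history
$$H\big(W(u_\sigma),\ W(t_\sigma),\ R(v_\sigma)\,1\big).$$

Suppose that the instance has a solution $\sigma$. By Lemmas 2 and 3, the execution $e_\sigma$ is not CC, so it violates $X$.

Suppose that the instance has no solution, and let $e$ be a prefix of some $e_\sigma$. We show that Lemma 4 applies to $e$. There are two cases.

1. *The execution $e$ contains no operation of $\mathit{End}$.* By (1), for each $i$, one of $u_i,t_i$ is at least as long as $v_i$. The first claim of Lemma 1 gives $R(v_i)\sqsubseteq W(u_i)W(t_i)$. Within a round, the writes of $p$ and $q$ precede the reads. So the values read in each round of $e$, finished or not, form a subword of the values written by $p$ and $q$ in that round. It suffices to interleave $p$ and $q$ as in $e$.

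2. *The execution $e$ contains an operation of $\mathit{End}$.* Then it contains all the writes of $p$ and $q$ in $e_\sigma$, and the values read form a prefix of $R(v_\sigma)\,1\,3$. Since $u_\sigma\ne v_\sigma$, Lemma 2 shows that $R(v_\sigma)\,1$ is a subword of the values of one writer. List all the writes of that writer first, and then those of the other, which begin with $3$.

Thus every execution of $\mathcal I$ is SC, and so satisfies $X$.

We conclude that all executions of $\mathcal I$ satisfy $X$ if and only if the PCP instance has no solution. ∎

**Remark 1.** As in [2], one may also require the implementation to answer every call at every moment. Call an operation *local* if it is a write, or a read returning the value written or read by the previous operation of its site ($0$ if there is none). Let $\mathcal I'$ consist of the executions of $\mathcal I$ followed by any number of local operations, over the same sites and values. This set is prefix-closed and never refuses a call. It is regular, since an automaton can remember one value per site.

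Appending a local operation preserves SC. A write goes at the end of the serialization. A read goes immediately after the previous operation of its site, or at the beginning if there is none. Since $\mathcal I\subseteq\mathcal I'$, the reduction also works with $\mathcal I'$.

**Remark 2.** The reduction can also be realized by finite-state sites with at most one message in transit. Take an automaton for $\mathcal I$ with all states accepting. A token carries the next transition of a run, and is sent to the site named by that transition. If this site holds the token and receives the expected call, it answers as prescribed, chooses a successor transition if there is one, and forwards the token. A site that receives a call in any other situation answers locally from then on. This system can produce every execution of $\mathcal I$, and all its histories are histories of $\mathcal I'$.

## 5. Related Work

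For CC, CM and CCv, undecidability is due to Bouajjani et al. [2], and theirs is the only earlier proof we know of. We keep their plan of turning PCP solutions into inconsistent histories, and we adapt two of their devices. The sequence $\mathsf{get}$ is a shortened form of their `uniq_rd`, which writes $0$ to prevent a write from being read twice. The initial writes of $3$ play the role of the first writes of their ticker sites, by which later reads test that a site has not been used. The block encoding and the dummy word replace their lock-step synchronization and counting argument.

The same paper proves undecidability for arbitrary regular specifications by a separate reduction [2, Theorem 1]. That statement also follows from our Theorem 1, because $S_{\mathsf{RW}}$ over four values is regular. Their reduction for it, however, needs only two sites. We do not revisit their results on single executions or on data independent implementations.

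Alur, McMillan and Peled [1] showed that verifying sequential consistency is undecidable. That result alone says nothing about weaker criteria. The idea of covering a whole range of criteria by one reduction, whose instances are either sequentially consistent or violate the weakest criterion, was used by Furbach et al. [5] to prove NP-hardness of testing single histories.

Chambart and Schnoebelen [3] introduced the Post Embedding Problem, which replaces equality in PCP by the subword relation. Its existential and universal versions with regular constraints are decidable, while several extensions are not; see Karandikar and Schnoebelen [6]. Lemma 2 expresses the absence of a PCP solution as a universal statement about a disjunction of two such embeddings. We use no result from this line of work.

Undecidability results such as that of Conrado and Pavlogiannis [4] concern a different problem: reachability in a program running on a weak memory, rather than correctness of the memory's implementation.

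## 6. Conclusion

Verifying causal consistency is undecidable already for one four-valued variable shared by three sites, two of which never read. The reduction relies on one consequence of causality: a site cannot read a write that it has already seen and then overwritten. The rest is a comparison of words under the subword order. Our construction needs two writers besides the reader, and it leaves open whether the read/write memory problem is decidable for two sites.
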